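\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pinf}{\mathscr{P}_\infty}
\newcommand{\Diff}{\mathscr{D}}
\newcommand{\Hor}{\mathscr{H}}
\newcommand{\Ver}{\mathscr{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\dv}{div}

\title[Stochastic parallel transport by a change of variables]{Stochastic parallel transport on the Wasserstein space by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

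\begin{document}

\begin{abstract}
We give a short proof of Martin's theorem that the stochastic parallel transport along a diffusion on the smooth Wasserstein space of a closed Riemannian manifold exists, is unique and preserves smoothness. Multiplication by the transposed Jacobian of the flow sends all the horizontal spaces to one fixed space, the space of gradients. It turns the transport equation into a linear stochastic differential equation whose coefficients are bounded operators on every Sobolev space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Otto \cite{Otto}, the Wasserstein space has been studied as a Riemannian manifold of infinite dimension. In \cite{Lott}, Lott computes the Levi-Civita connection of the space $\Pinf$ of smooth positive probability densities on a closed manifold $M$, and derives the equation of parallel transport. This equation involves a spatial derivative of the unknown followed by a nonlocal projection, so that its solvability is not obvious. Solutions in $L^2$ along regular curves are constructed by Ambrosio and Gigli \cite{AG} over the Euclidean space, and by Gigli \cite{Gigli} over a manifold.

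The stochastic problem is posed by Ding, Fang and Li in \cite{DFL}. They solve it over the circle, where the projection is explicit, by reducing it to an SDE on a Hilbert space. The general case is the main result of Martin \cite[Theorems 1.2 and 5.12]{Martin}.

\begin{thm}[Informal version of Theorem \ref{main}]
Along a diffusion $(\mu_t)_{t\ge0}$ on $\Pinf$, each $v\in T_{\mu_0}\Pinf$ has exactly one stochastic parallel transport, and this transport is a smooth gradient field at all times.
\end{thm}

The proof in \cite{Martin} takes place on the diffeomorphism group $\Diff$, viewed as a Riemannian submersion over $\Pinf$. The Hodge projections are shown to be smooth by means of exact sequences of Hilbert bundles, following Ebin and Marsden \cite{EM}. An O'Neill-type covariant equation is then solved with Elworthy's theory \cite{Elworthy} of SDEs on such bundles. To see that its solution stays horizontal, one needs Gigli's formula for the covariant derivative of the projections and a second covariant SDE. The later work \cite{Martin2} builds on the same framework, and we know of no other proof in this generality.

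We replace these steps by one substitution. If $U$ is a tangent vector to $\Diff$ at $\varphi$, set
\[
Y=(T\varphi)^\top U .
\]
By the chain rule, $U$ is horizontal exactly when $Y$ is a gradient, a condition which no longer involves $\varphi$. By the Leibniz rule, the transport equation becomes a linear SDE for $Y$ on a fixed Sobolev space. Picard iteration solves it. Horizontality needs no further equation, because the right-hand side is a gradient. Uniqueness of the transport and independence of the lift both follow from conservation of the $L^2$ norm. We use neither the connection of $\Diff$, nor its curvature, nor any formula for the derivative of a projection.

The ingredients have a history. The substitution is Weber's transformation from fluid mechanics \cite{Weber}, which Constantin and Iyer \cite{CI} use along stochastic flows. The idea that an elliptic operator depends smoothly on a diffeomorphism once it is written in Lagrangian coordinates is due to Ebin and Marsden, and is also at work in \cite{Martin}. The horizontal transport equation \eqref{horizontal} is Martin's, and is built on Gigli's normal tensor. Conservation of inner products appears in \cite{Lott,AG,Martin}. Our contribution is the observation that Weber's variable reduces the theorem to a linear SDE, and the short proof that results.

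We keep the hypotheses of \cite[Theorem 5.12]{Martin}. As in that statement, the diffusion and its horizontal lift are given; their construction is a separate question, which we do not revisit. No result of \cite{Martin} is used.

Section \ref{model} shows the argument for matrices. Section \ref{geometry} introduces the change of variables, and Section \ref{calculus} recalls how linear SDEs are solved. The theorem is proved in Section \ref{transport}. The appendix checks that our covariant differential agrees with the one in \cite{Martin}.

\vspace{10pt}
\noindent\textbf{Notations.} The manifold $M$ is closed, connected, of dimension $m$, and isometrically embedded in $\R^d$ by Nash's theorem. We write $\vol$ for its normalized volume and $\pi(y)$ for the orthogonal projection of $\R^d$ onto $T_yM$. The differential of a map $\xi:M\to\R^d$ is $T\xi$, and $\top$ denotes the pointwise adjoint. The Sobolev indices $s$ and $r$ are integers larger than $m/2+1$.

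We work on a filtered probability space satisfying the usual conditions, with a Brownian motion $(W^1,\dots,W^N)$. We set $W^0_t=t$, and $\sum_i$ runs from $0$ to $N$. The symbol $\circ$ indicates a Stratonovich differential when it precedes $\dd$ or $D$, and a composition otherwise. Indistinguishable processes are identified.

\section{Finite-dimensional model}\label{model}

This section serves only as a guide. Let $E$ be a subspace of $\R^n$, let $J_t$ be a smooth path of invertible matrices, and put $\Hor_t=(J_t^\top)^{-1}E$. As in Kato's adiabatic transport \cite{Kato}, we look for $U_t\in\Hor_t$ such that $\dot U_t\perp\Hor_t$.

In the variable $Y=J^\top U$, the constraint is $Y\in E$ and the inner product is $\langle aY,Y'\rangle$, where $a=(J^\top J)^{-1}$. Let $Q$ be the projection onto $E$ which is orthogonal for this inner product. The condition $\dot U\perp\Hor$ reads $QJ^\top\dot U=0$. Since $\dot Y=J^\top\dot U+\dot J^\top U$ and $U=JaY$, it is equivalent to
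\[
\dot Y=Q\,\dot J^\top Ja\,Y .
\]
This linear equation has a global solution, which stays in $E$ because $Q$ takes its values there. Below, $J$ is the Jacobian of the flow and $E$ is the space of gradients.

\section{Infinite-dimensional geometric setting}\label{geometry}

\subsection{The Wasserstein space and the group of diffeomorphisms}

The tangent space $T_\mu\Pinf$ consists of the fields $\nabla f$ with $f\in\C^\infty(M)$, and carries the inner product of $L^2(\mu)$. The group $\Diff$ of smooth diffeomorphisms projects to $\Pinf$ by $p(\varphi)=\varphi_*\vol$. The fibres of $p$ are the sets $\varphi\circ G$, where $G=p^{-1}(\vol)$. We denote by $\Diff^r$ the group of $H^r$ diffeomorphisms, a Hilbert submanifold of $H^r(M,\R^d)$. Set
\[
T_\varphi\Diff=\{U\in\C^\infty(M,\R^d):\pi(\varphi)U=U\},\qquad
\Hor_\varphi=\{\nabla f\circ\varphi: f\in\C^\infty(M)\}.
\]
Let $\Ver_\varphi$ be the orthogonal complement of $\Hor_\varphi$ in $T_\varphi\Diff$ for the inner product $\langle\cdot,\cdot\rangle_{L^2}$ of $L^2(\vol)$. Vectors of $\Hor_\varphi$ are called \emph{horizontal} and vectors of $\Ver_\varphi$ \emph{vertical}. The corresponding projections are $P_\Hor$ and $P_\Ver$.

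The differential $T_\varphi p$ has kernel $\Ver_\varphi$. On $\Hor_\varphi$ it is the isometry $U\mapsto U\circ\varphi^{-1}$ onto $T_{p(\varphi)}\Pinf$. For $\xi=Z\circ\varphi$ and $U$ in $T_\varphi\Diff$, the \emph{normal tensor} is
\[
\mathcal O_\xi(U)=P_\Ver\big(((\nabla Z)^\top\circ\varphi)\,U\big).
\]

\subsection{The change of variables}

We rely on two classical facts.
\begin{enumerate}
\item[(A)] Pointwise multiplication is bounded on $H^s$, and $H^r\subset\C^s$ if $r>s+m/2$. Left composition with a smooth fibre-preserving map is smooth on the open set of $H^s$ sections with values in its domain \cite{Palais}.
\item[(B)] Let $a$ be a $\C^s$ field of symmetric positive definite endomorphisms of $TM$. Then $L_a=\dv(a\nabla\,\cdot)$ is an isomorphism from $H^{s+1}_0$ onto $H^{s-1}_0$, where the subscript means zero average. This is the Lax--Milgram lemma combined with elliptic regularity \cite[Theorems 8.8 and 8.10]{GT}.
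\end{enumerate}

\begin{defi}
Let $K(\varphi)$, $\varphi\in\Diff$, be linear operators between the smooth sections of two fixed vector bundles over $M$. The family $K$ is \emph{regular} if, for each $s$, there is an $r$ such that $K$ extends to a $\C^3$ map from $\Diff^r$ to the space $\mathcal L(H^s,H^s)$ of bounded operators.
\end{defi}

Sums and products of regular families are regular. To $\varphi\in\Diff$ we attach
\[
J=T\varphi,\qquad a=(J^\top J)^{-1},\qquad Q=\nabla L_a^{-1}\dv(a\,\cdot).
\]
By (B), the operator $Q$ maps smooth vector fields to smooth gradients and fixes the gradients.

\begin{lem}\label{change}
\begin{enumerate}
\item We have $JaJ^\top=\pi(\varphi)$. The map $J^\top$ is a bijection from $T_\varphi\Diff$ onto $\Gamma(TM)$, with inverse $Ja$, and it sends $\Hor_\varphi$ onto the space of gradients.
\item On $T_\varphi\Diff$ we have $J^\top P_\Hor=QJ^\top$ and $J^\top\mathcal O_\xi=(I-Q)(T\xi)^\top$.
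\item The families $J^\top$, $Ja$ and $Q$ are regular.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At each point $x$, the map $J$ is an isomorphism from $T_xM$ onto $T_{\varphi(x)}M$. This gives the first two assertions. The last one is the chain rule $J^\top(\nabla f\circ\varphi)=\nabla(f\circ\varphi)$.

(2) Let $U=JaY$. The vector $JaQY$ is horizontal by (1). Since $\dv(aQY)=\dv(aY)$, every $h\in\C^\infty(M)$ satisfies
\[
\langle U-JaQY,\,Ja\nabla h\rangle_{L^2}=\int_M\langle a(Y-QY),\nabla h\rangle\,\dd\vol=0 .
\]
Hence $P_\Hor U=JaQY$, which is the first identity. For $\xi=Z\circ\varphi$, the tangential part of $T\xi$ is $((\nabla Z)\circ\varphi)J$. Thus $(T\xi)^\top U=J^\top((\nabla Z)^\top\circ\varphi)U$, and the second identity follows from the first.

(3) Take $r>s+1+m/2$. By (A), $J$ and $a$ are smooth functions of $\varphi\in\Diff^r$ with values in $\C^s$. The map $a\mapsto L_a$ is linear and bounded from $\C^s$ to $\mathcal L(H_0^{s+1},H_0^{s-1})$. The operator $L_a$ is invertible by (B), and inversion of bounded operators is smooth.
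\end{proof}

\section{Infinite-dimensional stochastic calculus}\label{calculus}

Semimartingales are continuous and take values in separable Hilbert spaces. We use It\^o's formula, which holds after localization for $\C^3$ maps on open sets, together with the Leibniz rule and the associativity of Stratonovich integrals; see \cite{Metivier}. It\^o's formula applies to maps on $\Diff^r$ as well, since composition with the nearest point projection onto $M$ extends them to an open subset of $H^r(M,\R^d)$. A \emph{smooth semimartingale} is a process which is a semimartingale in $H^s$ for every $s$.

\subsection{Diffusions and their lifts}\label{setting}

Let $\bar Z_0,\dots,\bar Z_N$ be vector fields on $\Pinf$. We assume that their lifts $\bm Z_i(\psi)=\bar Z_i(p(\psi))\circ\psi$ extend to $\C^3$ vector fields on $\Diff^r$ for all large $r$. This is part of the definition of the class $\Gamma^3_S(T\mathscr P)$ of \cite{Martin}. Let $(\mu_t)_{t\ge0}$ be a solution of
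\[
\circ\,\dd\mu_t=\sum_i\bar Z_i(\mu_t)\circ\dd W^i_t,\qquad \mu_0=\mu\in\Pinf .
\]
For $\varphi\in p^{-1}(\mu)$, let $\Phi_t=\Phi_t(\varphi)$ be its \emph{horizontal lift}. This is the process in $\Diff$, with $p(\Phi_t)=\mu_t$, which is the unique solution of
\begin{equation}\label{lift}
\circ\,\dd\Phi_t=\sum_i\bm Z_i(\Phi_t)\circ\dd W^i_t,\qquad\Phi_0=\varphi,
\end{equation}
in $\Diff^r\subset H^r(M,\R^d)$ for all large $r$.

A \emph{tangent semimartingale} along $\Phi$ is a smooth semimartingale $U$ such that $U_t\in T_{\Phi_t}\Diff$. Its \emph{covariant differential} is the tangential part of its differential:
\[
\circ\,D_tU_t=\pi(\Phi_t)\circ\dd U_t .
\]
These notions are equivalent to those of \cite{Martin}; see Proposition \ref{dictionary}.

\subsection{Linear equations}

\begin{lem}\label{linear}
If $K$ is a regular family and $Y$ is a smooth semimartingale, then $K(\Phi_t)Y_t$ is a smooth semimartingale. If $K_0,\dots,K_N$ are regular families acting on the sections of one bundle, then the equation
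\begin{equation}\label{lineq}
\circ\,\dd Y_t=\sum_iK_i(\Phi_t)Y_t\circ\dd W^i_t
\end{equation}
has exactly one smooth semimartingale solution for each smooth $Y_0$.
\end{lem}

\begin{proof}
Fix $s$. The first assertion is It\^o's formula for the $\C^3$ map $(\psi,Y)\mapsto K(\psi)Y$. Writing $K_i'$ for the derivative of $K_i$ along $\bm Z_i$, the same formula gives, for $i\ge1$,
\[
\dd[K_i(\Phi)Y,W^i]_t=K_i'(\Phi_t)Y_t\,\dd t+K_i(\Phi_t)\,\dd[Y,W^i]_t .
\]
Hence \eqref{lineq} is equivalent in $H^s$ to the It\^o equation
\[
\dd Y_t=\sum_iK_i(\Phi_t)Y_t\,\dd W^i_t+\frac12\sum_{i\ge1}(K_i'+K_i^2)(\Phi_t)Y_t\,\dd t ,
\]
since either equation implies $\dd[Y,W^i]_t=K_i(\Phi_t)Y_t\,\dd t$. The coefficients are continuous adapted processes in $\mathcal L(H^s,H^s)$. Until the first time one of their norms exceeds $n$, the equation is globally Lipschitz, so Picard iteration gives a unique solution \cite[Chapter 7]{DPZ}. These stopping times tend to infinity with $n$. Finally, the solution in $H^{s+1}$ is a solution in $H^s$, so the solutions for all values of $s$ coincide.
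\end{proof}

\section{Stochastic parallel transport on \texorpdfstring{$\Pinf$}{P}}\label{transport}

\subsection{Definitions}

\begin{defi}\label{parallel}
A tangent semimartingale $U$ along $\Phi$ is \emph{parallel} if it is horizontal and
\[
\circ\,D_tU_t=\sum_iV_{i,t}\circ\dd W^i_t
\]
for some vertical processes $V_i$. Here $V_1,\dots,V_N$ are semimartingales, and $V_0$ is continuous and adapted. A process $v_t\in T_{\mu_t}\Pinf$ is a \emph{stochastic parallel transport} along $(\mu_t)_{t\ge0}$ if $v_t\circ\Phi_t(\varphi)$ is parallel for every $\varphi\in p^{-1}(\mu)$.
\end{defi}

This is the equation $\circ\,\bar D_tv_t=0$ of \cite[Definition 5.1]{Martin}, except that the $V_i$ are there required to be continuous bundle morphisms applied to $U$. We prove uniqueness in our larger class. The solution we construct belongs to the smaller one: its morphisms are $-\mathcal O_{\bm Z_i}$, and the proof below shows that these are regular families.

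\subsection{Existence and uniqueness}

\begin{prop}\label{key}
For each $U_0\in T_\varphi\Diff$, there is exactly one tangent semimartingale $U_t=\mathcal T^h_{0,t}(\varphi,U_0)$ along $\Phi$ which starts from $U_0$ and solves
\begin{equation}\label{horizontal}
\circ\,D_tU_t=-\sum_i\mathcal O_{\bm Z_i(\Phi_t)}(U_t)\circ\dd W^i_t .
\end{equation}
If $U_0$ is horizontal, then $U_t$ is horizontal for all $t\ge0$.
\end{prop}

\begin{proof}
The map $\psi\mapsto T(\bm Z_i(\psi))$, where $T$ is the differential on $M$, is $\C^3$ from $\Diff^r$ to $H^{r-1}$ for large $r$. By Lemma \ref{change}, the families
\[
K_i=Q\,(T\bm Z_i)^\top Ja\qquad\text{and}\qquad\mathcal O_{\bm Z_i}=Ja\,(I-Q)(T\bm Z_i)^\top
\]
are therefore regular. From now on, all these objects are evaluated at $\Phi_t$.

The relations $Y=J^\top U$ and $U=JaY$ put the tangent semimartingales $U$ in bijection with the smooth semimartingales $Y$ in $\Gamma(TM)$. Applying the bounded operator $T:H^{r}\to H^{r-1}$ to \eqref{lift} gives $\circ\,\dd J=\sum_iT\bm Z_i\circ\dd W^i$. Since $J^\top=J^\top\pi(\Phi)$, the Leibniz rule yields
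\[
\circ\,\dd Y=J^\top\circ D_tU+\sum_i(T\bm Z_i)^\top U\circ\dd W^i .
\]
By Lemma \ref{change}(2), $(T\bm Z_i)^\top U=K_iY+J^\top\mathcal O_{\bm Z_i}(U)$. Consequently
\begin{equation}\label{identity}
\circ\,\dd Y-\sum_iK_iY\circ\dd W^i
=J^\top\Big(\circ D_tU+\sum_i\mathcal O_{\bm Z_i}(U)\circ\dd W^i\Big).
\end{equation}
The bracket is fixed by $\pi(\Phi)=JaJ^\top$, so it is recovered from the left-hand side upon multiplying by $Ja$. Thus $U$ solves \eqref{horizontal} if and only if $Y$ solves \eqref{lineq}. Lemma \ref{linear} gives existence and uniqueness.

Each $K_i$ takes its values in the gradients. Applying to \eqref{lineq} the fixed bounded operator $I-\nabla\Delta^{-1}\dv$, whose kernel is the space of gradients, we see that $Y_t-Y_0$ is a gradient. Lemma \ref{change}(1) now gives the last assertion.
\end{proof}

\begin{thm}\label{main}
In the setting of Subsection \ref{setting}, let $v\in T_\mu\Pinf$ and $\varphi\in p^{-1}(\mu)$. The process
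\[
\mathcal T_{0,t}(v)=T_{\Phi_t(\varphi)}p\,\big(\mathcal T^h_{0,t}(\varphi,v\circ\varphi)\big)\in T_{\mu_t}\Pinf
\]
does not depend on $\varphi$, and it is the unique stochastic parallel transport along $(\mu_t)_{t\ge0}$ starting from $v$. It is linear in $v$ and preserves inner products.
\end{thm}

\begin{proof}
Let $U^\varphi_t=\mathcal T^h_{0,t}(\varphi,v\circ\varphi)$. By Proposition \ref{key}, $U^\varphi$ is parallel along $\Phi(\varphi)$, and $\mathcal T_{0,t}(v)=U^\varphi_t\circ\Phi_t(\varphi)^{-1}$ is a smooth gradient field.

If $U$ and $U'$ are parallel along $\Phi(\varphi)$, with vertical coefficients $V_i$ and $V_i'$, then
\begin{equation}\label{energy}
\circ\,\dd\langle U,U'\rangle_{L^2}=\sum_i\big(\langle V_i,U'\rangle_{L^2}+\langle U,V_i'\rangle_{L^2}\big)\circ\dd W^i=0 .
\end{equation}
Applied to a difference, this shows that a parallel process is determined by its initial value. Uniqueness of the transport, linearity and preservation of inner products follow.

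Any other point of the fibre has the form $\varphi\circ g$ with $g\in G$. Composition with $g$ is bounded on each $H^s$ and commutes with pointwise operations. It is an isometry of $L^2(\vol)$ sending $\Hor_\psi$ onto $\Hor_{\psi\circ g}$, hence also $\Ver_\psi$ onto $\Ver_{\psi\circ g}$. Moreover $\bm Z_i(\psi\circ g)=\bm Z_i(\psi)\circ g$. Therefore $\Phi(\varphi\circ g)=\Phi(\varphi)\circ g$, and $U^\varphi\circ g$ is parallel along this lift. By \eqref{energy}, $U^{\varphi\circ g}=U^\varphi\circ g$. Thus $\mathcal T_{0,t}(v)$ does not depend on $\varphi$, and all its lifts are parallel.
\end{proof}

\begin{rem}[The equation for the potential]
Write $Y_t=\nabla u_t$, so that $\mathcal T_{0,t}(v)=\nabla(u_t\circ\Phi_t^{-1})$. Since $\bar Z_i$ is a gradient, $(T\bm Z_i)^\top J$ is symmetric, and so $\circ\,\dd a=-2\sum_ia(T\bm Z_i)^\top Ja\circ\dd W^i$. Applying $\dv(a\,\cdot)$ to \eqref{lineq}, we find
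\[
\dv\big(a_t\circ\dd\nabla u_t\big)+\tfrac12\dv\big((\circ\,\dd a_t)\nabla u_t\big)=0 .
\]
Both terms are of order two in space, which explains why no derivative is lost.
\end{rem}

\begin{rem}[A version defined for all $v$ at once]
The inclusion $H^{s+m}\subset H^s$ is Hilbert--Schmidt. The proof of Lemma \ref{linear} also solves \eqref{lineq} in the Hilbert space of Hilbert--Schmidt operators from $H^{s+m}$ to $H^s$, with this inclusion as initial value. Evaluation at $Y_0$ then gives the solution starting from $Y_0$. Comparing different values of $s$ on a countable dense set of initial data, we obtain a version in which, almost surely, every $\mathcal T_{0,t}:T_\mu\Pinf\to T_{\mu_t}\Pinf$ is a linear isometry, continuous for the $\C^\infty$ topology.
\end{rem}

\appendix

\section{The two definitions of the covariant differential}

Let $\tau_t(x)$ be the stochastic parallel transport of $M$ along $t\mapsto\Phi_t(x)$. In \cite{Martin}, a process $U_t\in T_{\Phi_t}\Diff$ is called a semimartingale when $\tau_t^{-1}U_t$ is one in every $H^s$, and its covariant differential is defined as $\tau_t\circ\dd(\tau_t^{-1}U_t)$.

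\begin{prop}\label{dictionary}
A process $U_t\in T_{\Phi_t}\Diff$ is a tangent semimartingale if and only if $\tau_t^{-1}U_t$ is a smooth semimartingale. In that case $\tau_t\circ\dd(\tau_t^{-1}U_t)=\pi(\Phi_t)\circ\dd U_t$.
\end{prop}

\begin{proof}
Put $\pi_t=\pi(\Phi_t)$, and extend $\tau_t(x)$ by zero on normal vectors. For fixed $x$, the transport satisfies $\tau=\pi\tau$ and $\pi\circ\dd\tau=0$. Differentiating the first relation gives
\[
\circ\,\dd\tau_t=(\circ\,\dd\pi_t)\,\tau_t,\qquad\tau_0=\pi_0 .
\]
This equation has the form \eqref{lineq}, with $K_i(\psi)$ the left multiplication by the derivative of $\pi$ at $\psi$ in the direction $\bm Z_i(\psi)$. Its solution given by Lemma \ref{linear} solves the same equation at each $x$, so it is a version of $\tau$. Thus $\tau$ and $\tau^\top$ are smooth semimartingales. Since $\tau^{-1}U=\tau^\top U$, the first assertion follows.

Finally, $\tau\tau^\top=\pi$, and $\pi^2=\pi$ implies $\pi(\circ\,\dd\pi)\pi=0$. Hence
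\[
\tau\circ\dd(\tau^\top U)=\pi(\circ\,\dd\pi)\pi U+\pi\circ\dd U=\pi\circ\dd U.\qedhere
\]
\end{proof}

\end{document}
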